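# Sharp well-posedness for nonlocal transport of measures on networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equation $\partial_t m+\partial_x(v[m_t]m)=0$ on a network with a time-dependent routing matrix $P$, introduced by Camilli, De Maio and Tosin. We remove their restrictions on the data: the initial and inflow data may be arbitrary finite measures. We also show that their existence and uniqueness statements fail for general $P\in BV$ and $v\ge0$, and we find sharp replacements. Solutions exist if the discontinuity times of $P$ contain no strictly decreasing sequence, and on a single fork this condition is necessary for $P\in BV$. Uniqueness is governed by an Osgood condition of order three for positive speeds, and of order two when speeds may vanish. We also prove Lipschitz stability and first-order convergence of the time-discrete scheme.

## 1. Setting and results

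### 1.1 The model

Let $\Gamma$ be a finite connected directed metric graph with its path distance. An edge $e$ is a closed interval $I_e$ with endpoints $a_e<b_e$, at most one of them infinite. A finite $a_e$ is its *tail* and a finite $b_e$ its *head*. Terms involving an infinite endpoint are omitted from all formulas.

Write $k\to j$ if the head of $k$ is the tail of $j$. As in [2], every head is the tail of some edge. A *source edge* has a tail that is not a head.

A *routing matrix* is a family of Borel functions $p_{kj}:[0,T]\to[0,1]$, with $p_{kj}=0$ unless $k\to j$, and $\sum_jp_{kj}\equiv1$ whenever $k$ has a head. We write $P\in BV$ if all entries have finite pointwise variation.

The *data* are finite nonnegative measures $\mu^e$ on $I_e$ and $\sigma_e$ on $[0,T)$, with $\sigma_e=0$ unless $e$ is a source edge. We use the flat norm
$$\|\lambda\|=\sup\{\langle\lambda,f\rangle:\ |f|\le1,\ \operatorname{Lip}f\le1\}$$
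on $\Gamma$, and write $\|\cdot\|_e$ for the flat norm on $I_e$. Every velocity in this paper satisfies the hypotheses of [2], unless we say otherwise:

- **(H1)** $0\le v_e[m](x)\le V$;
- **(H2)** $|v_e[m](x)-v_e[m](y)|\le L|x-y|$ for $x,y\in I_e$;
- **(H3)** $|v_e[m](x)-v_e[\tilde m](x)|\le L\|m-\tilde m\|$.

No continuity across vertices is assumed.

A *field* is a family of Borel functions $w_e(t,x)\in[0,V]$ that are $L$-Lipschitz in $x$. A *$w$-solution* consists of nonnegative measures $m^e_t$ on $I_e$, Borel in $t\in[0,T)$ with locally bounded mass, and nonnegative locally finite measures $\alpha_e,\beta_e$ on $[0,T)$, the inflow and outflow. They must satisfy, for all $t$ and all $\varphi\in C^1_c(\mathbb R^2)$,
$$
\begin{aligned}
\langle m^e_t,\varphi(t,\cdot)\rangle={}&\langle\mu^e,\varphi(0,\cdot)\rangle+\int_0^t\langle m^e_s,\partial_s\varphi+w_e\partial_x\varphi\rangle\,ds\\
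&+\int_{[0,t]}\varphi(s,a_e)\,d\alpha_e-\int_{[0,t]}\varphi(s,b_e)\,d\beta_e,
\end{aligned}\tag{1}
$$
together with the junction condition
$$\alpha_j=\sigma_j+\sum_kp_{kj}\beta_k.\tag{2}$$
Let $m_t=\sum_em_t^e$, a measure on $\Gamma$. A *solution* is a $w$-solution with $w(t,\cdot)=v[m_t]$. Uniqueness refers to the curve $m_t$.

This is [2, Definition 4.1], with the traces written out and the right-continuous representative chosen. To include the time $T$, extend $P$ constantly and $\sigma$ by zero to a longer interval.

### 1.2 Previous results

Camilli, De Maio and Tosin treated the linear problem in [1]. Their main nonlinear theorem [2, Theorem 4.4] assumes (H1)–(H3), $P\in BV$, an initial measure with finite second moment and no Cantor part, and absolutely continuous inflow. It asserts that a time-discrete scheme converges to a solution along a subsequence. Remark 4.8 there allows finitely many inflow atoms. Proposition 4.6 and Corollary 4.7 assert Lipschitz dependence and uniqueness. (Numbers refer to the arXiv version.)

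To my knowledge these remain the most general statements for this model. They are used for optimal control in [3]. The recent measure-valued network model [4] has constant speeds.

Well-posedness is also known in several related settings:

- on one edge, for measure data and a speed depending on the total mass (Gong and Kawski [5]);
- on networks, for densities and load-dependent speeds (Gugat, Keimer, Leugering and Wang [6]);
- on the line, for bounded densities and a discontinuous positive factor in the speed (Keimer and Pflug [7]);
- in $\mathbb R^d$, for measures under the classical Osgood condition (Inversi and Stefani [8]).

### 1.3 New results

We will use three conditions, each with a constant $c>0$ independent of $m$:

- **(E)** $v_k[m](b_k)\ge c$ at every head.
- **(C)** $v_j[m](a_j)\ge c\,v_k[m](b_k)$ whenever $k\to j$, and $v_j[m](a_j)\ge c$ on source edges.
- **(R)** $v_k[m](b_k)\ge c\,v_j[m](a_j)$ whenever $k\to j$.

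All three hold if $\inf v>0$. Condition (R) also holds if every $v[m]$ is continuous on $\Gamma$.

All counterexamples live on the *fork* $Y$, which has $I_0=(-\infty,0]$ and $I_1=I_2=[0,\infty)$. It has no sources, and its routing is given by $p=p_{01}=1-p_{02}$.

Let $m^n$ denote the scheme of [2], in which the velocity is frozen on time steps of length $T/n$ (see Section 3).

**Theorem 1 (existence).** *Let the data be arbitrary. In (a)–(d), (H3) may be weakened to continuity of $m\mapsto v_e[m](x)$.*

*(a) For every $P$, a subsequence of $m^n_t$ converges, uniformly in $t$, to a solution for a routing matrix $Q$ that equals $P$ at all continuity points of $P$.*

*A solution for $P$ itself exists in each of the following cases.*

*(b) The set of discontinuity times of $P$ contains no strictly decreasing sequence.*

*(c) $P\in BV$, (C) holds, and the data have no atoms.*

*(d) $P\in BV$, $\inf v>0$, and the data have finitely many atoms.*

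*Conversely, for **every** $p\in BV$ on $Y$ that violates (b), there are a velocity with $\frac12\le v\le\frac32$ and a compactly supported atomic datum for which no solution exists.*

A *modulus* is a continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ vanishing exactly at $0$. In particular, $\omega(Cr)\le C\omega(r)$ for $C\ge1$.

- A measure $\lambda$ on $\mathbb R$ is *$\omega$-diffuse* if $\lambda(J)\le K\omega(|J|)$ for some $K$ and all compact intervals $J$.
- A solution is *$\omega$-diffuse* if all $\mu^e$ and $m_t^e$ are, with one constant $K$.
- $P$ is *piecewise $C^\omega$* if for each $t_0\in[0,T)$ there are $K,\varepsilon>0$ with $|P(t)-P(s)|\le K\omega(|t-s|)$ on $(t_0,t_0+\varepsilon)$. Jumps are thus allowed.

Consider the conditions
$$\int_0^1\frac{dr}{\big(r^{\,n-1}\omega(r)\big)^{1/n}}=\infty.\tag{$O_n$}$$
The case $n=1$ is Osgood's condition. If $\omega(r)=r\log^\gamma(1/r)$ near $0$, with $\gamma\ge0$, then $(O_n)$ holds exactly when $\gamma\le n$.

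**Theorem 2 (positive speeds).** *Assume $(O_3)$. There is exactly one solution in each of these cases.*

*(a) (E) holds, $P$ is piecewise $C^\omega$, and the data are arbitrary.*

*(b) $\inf v>0$, $P\in BV$, and the data are $\omega$-diffuse.*

*Conversely, for **every** modulus violating $(O_3)$ there is a problem on $Y$ with two solutions. In it $1\le v\le2$, $p\in BV\cap C^\omega([0,T])$, and the datum is $\omega$-diffuse, absolutely continuous and compactly supported.*

**Theorem 3 (speeds that may vanish).** *Assume $(O_2)$ and $P\in BV$. An $\omega$-diffuse solution is the only solution with its data. If (C) holds and the data are $\omega$-diffuse, such a solution exists.*

*Conversely, for **every** modulus violating $(O_2)$ there is a problem on $Y$ with two solutions. In it (C) holds, $p\equiv1$, and the datum is $\omega$-diffuse, absolutely continuous and compactly supported.*

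Put $S_e(t)=\sigma_e([0,t])$. For two sets of data, let
$$d_0=\sum_e\|\mu^e-\tilde\mu^e\|_e,\qquad \Delta(t)=\sum_e|S_e(t)-\tilde S_e(t)|.$$

**Theorem 4 (stability and rate).** *Assume either that (E) holds and $P$ is Lipschitz, or that (R) holds and $P$ is constant. For arbitrary data there is exactly one solution, and*
$$\|m_t-\tilde m_t\|\le\Delta(t)+C\Big(d_0+\int_0^t\Delta\,ds\Big),\qquad \sup_t\|m^n_t-m_t\|\le\frac Cn .$$
*The constant depends only on $\Gamma,T,V,L,c,\operatorname{Lip}P$ and a bound on the total mass of the data.*

The counterexamples in Theorems 1–3 satisfy all the hypotheses of [2]. So Theorem 4.4 and Corollary 4.7 of [2] do not hold as stated, and some additional hypothesis is unavoidable.

The estimate in [2, Proposition 4.6] also has to be changed. Take $v\equiv1$ on $Y$, and compare unit masses at distance $\varepsilon$ from the vertex on edges 1 and 2. They start $2\varepsilon$ apart and are $2\varepsilon+2t$ apart at time $t$. This is why $d_0$ is computed edge by edge.

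**Credit for ideas.** We work with cumulative flows, a classical device in traffic theory [9]. Miot [10] used second-order dynamics to go beyond first-order uniqueness criteria for the Vlasov–Poisson system. Integrals of the form $(O_n)$, taken at infinity, occur in higher-order Keller–Osserman theory [11]. The nonexistence example encodes Yablo's paradox [12].

## 2. The linear problem

Let $M$ bound the total mass of the data. Let $\ell\in(0,\infty]$ be the least edge length, and put $h=\min\{T,\ell/V\}$. The constant $C$ may change from line to line. We drop the edge index when working on one edge.

Extend $w_e(t,\cdot)$ to $\mathbb R$ by its endpoint values. Do the same with the restriction $f_e$ of any function $f$ on $\Gamma$. Let $X(t,s,x)$ be the position at time $t$ of the trajectory of $w$ that is at $x$ at time $s$. The map $X(t,s,\cdot)$ is increasing, and both it and its inverse are $e^{LT}$-Lipschitz.

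For $s<s'$ we have $X(t,s,x)=X(t,s',X(s',s,x))$ and
$$X(s',s,x)-x=\int_s^{s'}w(r,x)\,dr+O(|s'-s|^2).$$
Hence $s\mapsto X(t,s,x)$ is Lipschitz, and
$$e^{-LT}w(s,x)\le-\partial_sX(t,s,x)\le e^{LT}w(s,x)\quad\text{for a.e. }s.\tag{3}$$
For a second field $\tilde w$, Gronwall's lemma gives
$$|X(t,s,x)-\tilde X(t,s,x)|\le e^{LT}\theta(\max\{s,t\}),\qquad\theta(t):=\int_0^t\|w(r)-\tilde w(r)\|_\infty\,dr.\tag{4}$$

Put $A(t)=\alpha([0,t])$, $B(t)=\beta([0,t])$ and
$$\rho_t=X(t,0,\cdot)_\#\mu+\int_{[0,t]}\delta_{X(t,s,a)}\,d\alpha(s).$$
Let $\xi(t)=X(0,t,b)$. For $x\le b$, let $\tau(x)=\min\{t:\xi(t)\le x\}$ be the time at which $x$ reaches the head, or $\infty$ if it does not. Finally, set
$$\Lambda_t(f)=\langle\rho_t,f\rangle-f(a)A(t)=\int f(X(t,0,x))\,d\mu+\int_{[0,t]}\big(f(X(t,s,a))-f(a)\big)\,d\alpha(s).$$

**Lemma 5.** *Equation (1) is equivalent to*
$$m^e_t=\rho^e_t-\int_{[0,t]}\delta_{X_e(t,s,b_e)}\,d\beta_e(s).\tag{5}$$
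*Every $w$-solution satisfies*
$$\rho_t((b,\infty))\le B(t)\le\rho_t([b,\infty)),\tag{6}$$
$$\mu((\xi(t),b])\le B(t)\le\mu([\xi(t),b])\qquad(t<h),\tag{7}$$
*and, for bounded Lipschitz $f$ on $\Gamma$,*
$$\langle m_t,f\rangle=\sum_e\big(\Lambda^e_t(f_e)+f_e(a_e)S_e(t)\big).\tag{8}$$
*If $\mu$ has no atoms, or if $w(\cdot,b)\ge c$, then $\beta=\tau_\#\mu$ on $[0,h)$. For any data there is a $w$-solution on $[0,h)$ with $\beta=\tau_\#\mu$ on every edge.*

*Proof.* The chain rule shows that (5) implies (1). Conversely, mollify $w$ in $(t,x)$ to get $w^\varepsilon$, with flow $X^\varepsilon$. Test (1) with $\varphi(s,x)=\psi(X^\varepsilon(t,s,x))$, where $\psi\in C_c^1$. For a fixed $R$, the time integral is bounded by
$$C\int_0^t\sup_{|x|\le R}|w-w^\varepsilon|\,ds,$$
which tends to $0$. Also $X^\varepsilon\to X$ locally uniformly. This gives (5).

Since $X(t,s,b)\ge b$ for $s\le t$, evaluating (5) on $(b,\infty)$ and on $[b,\infty)$ gives (6). For $s\le t<h$ we have $X(t,s,a)<b$, so (6) becomes (7).

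By (5),
$$\langle m_t^e,f_e\rangle=\Lambda_t^e(f_e)+f_e(a_e)A_e(t)-f_e(b_e)B_e(t).$$
By (2) and continuity of $f$, we have $\sum_ef_e(a_e)(A_e-S_e)=\sum_ef_e(b_e)B_e$. This proves (8).

Since $\{\tau\le t\}=[\xi(t),b]$, the identity $\beta=\tau_\#\mu$ means equality on the right in (7). This is clear if $\mu$ has no atoms. If $w(\cdot,b)\ge c$, then $\xi$ is strictly decreasing, and equality follows from (7) and the right continuity of $B$.

For the last claim, put $\beta=\tau_\#\mu$ and define $\alpha$ by (2). Since $X(t,\tau(x),b)=X(t,0,x)$, formula (5) gives the restriction of $\rho_t$ to $(-\infty,b)$. This is a nonnegative measure on the edge. ∎

**Restarting.** By (5), $m^e_t$ is narrowly right-continuous and has left limits. Put $m^e_{0-}=\mu^e$. The restriction of a $w$-solution to $[t_0,T)$ is a $w$-solution with initial datum $(m^e_{t_0-})$. In the same way, solutions on consecutive half-open intervals can be concatenated.

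**A priori bounds.** Taking $f=1$ in (8) gives $m_t(\Gamma)\le M$. Applying (7) on consecutive intervals of length $h$ gives
$$\sum_e\big(\alpha_e+\beta_e\big)([0,T))\le C.\tag{9}$$
In particular, the left limit also exists at the end of the time interval.

Since $m_t^e\le\rho_t^e$, the mass at distance greater than $R+VT$ from the vertices is at most the initial mass at distance greater than $R$. So the measures $m_t$ are tight, uniformly in $t$, $w$ and $P$.

In the formula for $\Lambda_t(f)$, the last integrand vanishes when $t=s$. Hence $\Lambda_t(f)$ is $C\operatorname{Lip}f$-Lipschitz in $t$. By (8),
$$t\mapsto m_t+\sum_e\sigma_e((t,T))\,\delta_{a_e}\quad\text{is $C$-Lipschitz in the flat norm.}\tag{10}$$

The next lemma is the main comparison estimate. It needs no lower bound on the speed.

**Lemma 6.** *For a $w$-solution and a $\tilde w$-solution, put*
$$\mathcal A(t)=\sum_e\int_0^tw_e(s,a_e)|A_e-\tilde A_e|\,ds,\qquad \mathcal B(t)=\sum_e\int_0^tw_e(s,b_e)|B_e-\tilde B_e|\,ds.$$
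*Then*
$$\|m_t-\tilde m_t\|\le\Delta(t)+C\big(d_0+\theta(t)+\mathcal A(t)\big),\tag{11}$$
$$\mathcal B(t)\le C\big(d_0+\theta(t)+\mathcal A((t-h)_+)\big).\tag{12}$$

*Proof.* Fix $t$, an edge, and a 1-Lipschitz $f$ on $\mathbb R$ with $|f|\le1+VT$. Let $g(s)=f(X(t,s,a))-f(a)$. Then $g(t)=0$, and $|g'(s)|\le Cw(s,a)$ by (3).

By (4) and (9), replacing $\tilde X$ by $X$ in $\tilde\Lambda_t(f)$ changes it by at most $C\theta(t)$. Moreover,
$$\int_{[0,t]}g\,d(\alpha-\tilde\alpha)=-\int_0^tg'(A-\tilde A)\,ds.$$
Therefore
$$|\Lambda_t(f)-\tilde\Lambda_t(f)|\le C(d_0+\theta(t))+\int_0^t|g'|\,|A-\tilde A|\,ds.\tag{13}$$
Together with (8), this proves (11).

For (12), put $N(y)=\rho_t([y,\infty))$, $\eta(s)=X(t,s,b)$ and $r=e^{LT}\theta(t)$. Mass that enters after time $s$ lies strictly to the left of $\eta(s)$ at time $t$. So (6) at time $s$ reads
$$N(\eta(s)+)\le B(s)\le N(\eta(s)).$$
The same holds with tildes, and $|\eta-\tilde\eta|\le r$. Thus, with $y=\eta(s)$,
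$$|B(s)-\tilde B(s)|\le|N(y)-\tilde N(y)|+\rho_t(\{y\})+\tilde\rho_t([y-r,y+r]).$$
Multiply by $w(s,b)\le e^{LT}|\eta'(s)|$, integrate, and change variables to $y$. The last two terms have $dy$-integrals $0$ and at most $2r\tilde\rho_t(\mathbb R)$, respectively. Hence
$$\int_0^tw(s,b)|B-\tilde B|\,ds\le C\int_b^{b+VT}|N-\tilde N|\,dy+C\theta(t).$$
Let $f$ vanish on $(-\infty,b]$ and satisfy $f'=\mathbf 1_{[b,b+VT]}\operatorname{sgn}(N-\tilde N)$. The last integral then equals $\Lambda_t(f)-\tilde\Lambda_t(f)$. For this $f$ we have $g(s)=0$ when $s\ge t-h$, so (13) gives (12). ∎

**Lemma 7.** *Assume (C) and let the data be $\omega$-diffuse. For any routing matrix, every solution is $\omega$-diffuse and its outflows have no atoms.*

*Proof.* On $[0,h)$ we have $B_k(t)=\mu^k([\xi_k(t),b_k])$. This function is continuous and vanishes at $0$, so $\beta_k$ has no atoms there.

Fix $t<h$, an edge $j$ and a compact interval $J$. The initial mass contributes at most $C\omega(|J|)$ to $\rho^j_t(J)$. The set $\{s\le t:X_j(t,s,a_j)\in J\}$ is empty or an interval $[s_1,s_2]$. In the latter case, (3) gives
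$$\int_{s_1}^{s_2}w_j(s,a_j)\,ds\le C|J|.$$
If $j$ is a source edge, (C) gives $s_2-s_1\le C|J|$, so $\sigma_j([s_1,s_2])\le C\omega(|J|)$. If $k\to j$, then (C) and (3) give $\xi_k(s_1)-\xi_k(s_2)\le C|J|$, so $\beta_k([s_1,s_2])\le C\omega(|J|)$.

By (2), $m_t^j(J)\le\rho_t^j(J)\le C\omega(|J|)$. This bound passes to the narrow limit $m^j_{h-}$, by applying it to slightly larger intervals. Restart at time $h$ and repeat finitely many times. ∎

## 3. Existence

For $n\ge T/h$, let $t_i=iT/n$. On $[t_i,t_{i+1})$, let $m^n$ be the $w^n$-solution constructed in Lemma 5, with initial datum $m^n_{t_i-}$ and field $w^n=v[m^n_{t_i-}]$. With $\sigma=\sum_e\sigma_e$, (10) gives
$$\|m^n_t-m^n_{t_i-}\|\le C/n+\sigma([t_i,t_{i+1}))\qquad(t_i\le t<t_{i+1}).\tag{14}$$

**Proof of Theorem 1(a).** The curves (10) associated with $m^n$ are equi-Lipschitz. Their values form a bounded tight set of nonnegative measures, which is relatively compact in the flat norm. By Arzelà–Ascoli, along a subsequence $m_t^n\to m_t$ uniformly in $t$. The limit is right-continuous.

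Put $w(t,\cdot)=v[m_t]$. By (14) and (H2), $w^n(t,\cdot)\to w(t,\cdot)$ locally uniformly whenever $\sigma(\{t\})=0$. By dominated convergence and Gronwall's lemma, the flows converge locally uniformly.

By (9), we may also assume that $p_{kj}\beta^n_k\to\gamma_{kj}$ narrowly on $[0,T]$. Then
$$\beta_k^n\to\beta_k:=\sum_j\gamma_{kj},\qquad\alpha_j^n\to\alpha_j:=\sigma_j+\sum_k\gamma_{kj}.$$
Let $\underline p_{kj}$ and $\overline p_{kj}$ be the lower and upper semicontinuous envelopes of $p_{kj}$. The portmanteau theorem gives
$$\underline p_{kj}\beta_k\le\gamma_{kj}\le\overline p_{kj}\beta_k.$$
Put $q_{kj}=d\gamma_{kj}/d\beta_k$. After replacing row $k$ by that of $P$ on a $\beta_k$-null set, $Q$ is a routing matrix that equals $P$ at all continuity points of $P$. Condition (2) holds with $Q$.

Define $m^e_t$ by (5), using the limiting flow and fluxes. If $t$ is not an atom of any flux, then $m_t^e$ is the narrow limit of $m_t^{n,e}$. For such $t$, the $m_t^e$ are therefore nonnegative, are supported in $I_e$, and sum to $m_t$. By right continuity this holds for all $t$. Lemma 5 gives (1). ∎

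**Proof of Theorem 1(c).** The distribution function of a finite measure without atoms is bounded and uniformly continuous. So the data are $\omega$-diffuse for some modulus $\omega$. By Lemma 7, the outflows of the solution from (a) have no atoms. Since $Q=P$ outside a countable set, (2) holds with $P$. ∎

**Proof of Theorem 1(b) and (d).** Order the solutions on intervals $[0,t_0)$, $0\le t_0\le T$, by extension. The union of a chain is a solution, so Zorn's lemma gives a maximal one. Suppose that it has $t_0<T$. By (9), the left limits $m^e_{t_0-}$ exist.

In case (d) these limits have finitely many atoms. Indeed, on $[0,h)$ we have $\beta=\tau_\#\mu$, and $\tau$ is injective where finite. So $\beta$ and $\alpha$ have finitely many atoms there. The maps $X(t,0,\cdot)$ and $s\mapsto X(t,s,a)$ are injective, so $m^e_{t-}\le\rho^e_{t-}$ has finitely many atoms for $t\le h$. Now iterate.

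It remains to solve for a short time after $t_0$. Shift $t_0$ to $0$ and call the new initial datum $\mu$. Put $z_k=\mu^k(\{b_k\})$ and
$$\bar\mu^e=\mu^e-z_e\delta_{b_e}+\sum_kp_{ke}(0)z_k\,\delta_{a_e}.$$
This datum has no atoms at heads. Choose a small $\varepsilon<h$ as follows.

- In case (b), choose it so that $P$ is continuous on $(0,\varepsilon)$.
- In case (d), choose it so that no $\bar\mu^e$ has an atom within distance $V\varepsilon$ of $b_e$.

Apply (a) to $\bar\mu$ on $[0,\varepsilon)$. By (7), the outflows have no atom at $0$, and in case (d) they have no atoms at all. In both cases they give no mass to the discontinuities of $P$, so (2) holds with $P$.

Add $z_k\delta_0$ to $\beta_k$ and $\sum_kp_{kj}(0)z_k\delta_0$ to $\alpha_j$. The result is a solution with datum $\mu$. This contradicts maximality. ∎

The existence assertions of Theorems 2–4 follow from Theorem 1(b), Theorem 1(c) and Lemma 7.

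## 4. Uniqueness and stability

Part (ii) of the next lemma is a third-order Osgood lemma in which the coefficient is an arbitrary finite measure.

**Lemma 8.** *Let $z\ge0$ be nondecreasing on $[0,\varepsilon)$, and let $u(t)=\int_0^t(t-s)z(s)\,ds$. Then $u\equiv0$ in each of these cases.*

*(i) $(O_2)$ holds and $z\le C\omega(u)$.*

*(ii) $(O_3)$ holds and $z(t)\le\int_{[0,t]}\omega(u)\,d\nu$ for a finite nonnegative measure $\nu$.*

*Proof.* The function $u$ is $C^1$ and nondecreasing, and
$$u'(t)^2=2\int_0^tu'z\,ds\le2u(t)z(t).\tag{15}$$
Suppose $u(t_1)>0$, and let $t_0$ be the last zero of $u$.

In case (i), $u'/\sqrt{u\,\omega(u)}$ is bounded on $(t_0,t_1]$. Integrating contradicts $(O_2)$.

In case (ii), define on $(t_0,t_1]$ the measure and the set
$$d\kappa=\frac{u'\,dt}{u^{2/3}\omega(u)^{1/3}},\qquad G=\{t:\ z>u^{1/3}\omega(u)^{2/3}\}.$$
By $(O_3)$, $\kappa$ has infinite mass. By (15), its density is at most $\sqrt2$ outside $G$. So $\kappa(G)=\infty$.

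For $t\in G$,
$$\int_{t_0}^t\omega(u)\,d\kappa=\int_0^{u(t)}r^{-2/3}\omega(r)^{2/3}\,dr\le3u(t)^{1/3}\omega(u(t))^{2/3}\le3z(t).$$
For arbitrary $t\in(t_0,t_1]$, take the supremum of this inequality over the points of $G\cap(t_0,t]$. Since $z$ is nondecreasing and $\kappa$ has no atoms,
$$\int_{G\cap(t_0,t]}\omega(u)\,d\kappa\le3z(t)\le3\int_{(t_0,t]}\omega(u)\,d\nu.$$
The function $1/\omega(u)$ is continuous and nonincreasing on $(t_0,t_1]$. So each nonempty set $\{1/\omega(u)\ge\lambda\}$ is an interval $(t_0,t]$. Apply the last inequality to these intervals and integrate over $\lambda>0$. This gives $\kappa(G)\le3\nu((t_0,t_1])<\infty$, a contradiction. ∎

**Proof of uniqueness in Theorems 2 and 3.** Let $m,\tilde m$ be solutions with the same data. In Theorem 3, let $m$ be the $\omega$-diffuse one. In Theorem 2(b), $m$ is $\omega$-diffuse by Lemma 7.

Let $t_0$ be maximal such that all edge components agree on $[0,t_0)$, and suppose $t_0<T$. By restarting, we may take $t_0=0$. In Theorems 2(b) and 3, the new common datum $\mu$ is still $\omega$-diffuse.

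We work on a short interval $[0,\varepsilon)$ with $\varepsilon\le h$. In all cases Lemma 5 gives $\beta=\tau_\#\mu$ and $\tilde\beta=\tilde\tau_\#\mu$. By (2) and (5), each solution is then determined by its field. So it suffices to prove $\theta\equiv0$.

By (H3) and (11),
$$\theta'(t)\le C\theta(t)+C\sum_j\int_0^t|A_j-\tilde A_j|\,ds\quad\text{for a.e. }t.\tag{16}$$
We claim that, for some finite nonnegative measure $\nu$,
$$|A_j-\tilde A_j|(s)\le\sum_k|B_k-\tilde B_k|(s)+\int_{[0,s]}\omega(\theta)\,d\nu.\tag{17}$$
By (2), it is enough to estimate $\int_{[0,s]}p\,d(\beta-\tilde\beta)$ for one edge and one entry $p$ of $P$.

*Case 1: $P\in BV$ and $\mu$ is $\omega$-diffuse.* The function $H=B-\tilde B$ is continuous and $H(0)=0$. Its absolute value is the $\mu$-mass between $\xi(s)$ and $\tilde\xi(s)$. By (4),
$$|B-\tilde B|(s)\le C\omega(\theta(s)).\tag{18}$$
Integration by parts gives
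$$\Big|\int_{[0,s]}p\,dH\Big|\le|H(s)|+\int_{(0,s)}|H|\,d|Dp|.$$
So (17) holds with $\nu=C\sum_{k,j}|Dp_{kj}|$.

*Case 2: (E) holds and $P$ is piecewise $C^\omega$.* Choose $\varepsilon$ so that $P$ has modulus $K\omega$ on $(0,\varepsilon)$. The sets $\{\tau\le s\}$ and $\{\tilde\tau\le s\}$ are nested, so their symmetric difference has mass $|B-\tilde B|(s)$. With $\tau^*=\max\{\tau,\tilde\tau\}$, we obtain
$$\Big|\int_{[0,s]}p\,d(\beta-\tilde\beta)\Big|\le|B-\tilde B|(s)+\int_{\{\tau^*\le s\}}|p(\tau)-p(\tilde\tau)|\,d\mu.$$
Fix $x$ with $\tau^*(x)\le s$. By symmetry, assume $\tau(x)\le\tilde\tau(x)$. Beyond $b$ the extended speed is at least $c$, so
$$c(\tilde\tau-\tau)\le X(\tilde\tau,0,x)-b=X(\tilde\tau,0,x)-\tilde X(\tilde\tau,0,x)\le C\theta(\tau^*).$$
The two times are both zero if $x=b$, and both positive otherwise. Hence $|p(\tau)-p(\tilde\tau)|\le C\omega(\theta(\tau^*))$. So (17) holds with $\nu=C\sum_k(\tau_k^*)_\#\mu^k$.

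*Conclusion for Theorem 2.* Here (E) holds, so (12) gives $\int_0^t|B_k-\tilde B_k|\,ds\le C\theta(t)$. Insert this and (17) into (16), and apply Gronwall's lemma. We obtain
$$\theta(t)\le u(t):=\int_0^t(t-s)z(s)\,ds,\qquad z(s)=C\int_{[0,s]}\omega(\theta)\,d\nu.$$
Since $\omega(\theta)\le\omega(u)$, Lemma 8(ii) gives $\theta\equiv0$.

*Conclusion for Theorem 3.* Since $\theta$ is nondecreasing, (17) and (18) give $|A_j-\tilde A_j|\le C\omega(\theta)$. The same argument gives $\theta\le u$, now with $z=C\omega(\theta)$. Lemma 8(i) applies. ∎

**Proof of Theorem 4.** Let $m$ be a solution and $w=v[m_t]$. Let $\tilde m$ be a $\tilde w$-solution for any field $\tilde w$, with the same $P$. We first show that
$$\mathcal A(t)\le C\int_0^t\Delta\,ds+C\mathcal B(t).\tag{19}$$
If $P$ is Lipschitz, integration by parts in (2) gives
$$|A_j-\tilde A_j|(s)\le\Delta(s)+\sum_{k\to j}\Big(|B_k-\tilde B_k|(s)+\operatorname{Lip}P\int_0^s|B_k-\tilde B_k|\,dr\Big).$$
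Under (E), this yields (19). If $P$ is constant, the inner integral is absent. Multiplying by $w_j(s,a_j)$ and using (R) again yields (19).

Insert (12) into (19) and iterate $\lceil T/h\rceil$ times, using $\mathcal A(0)=0$. With $E(t)=d_0+\int_0^t\Delta\,ds$, this gives $\mathcal A\le C(E+\theta)$. By (11),
$$\|m_t-\tilde m_t\|\le\Delta(t)+C(E(t)+\theta(t)).$$
Let $R(t)=\int_0^t\|\tilde w(s)-v[\tilde m_s]\|_\infty\,ds$. By (H3),
$$\theta(t)\le R(t)+L\int_0^t\|m_s-\tilde m_s\|\,ds\le R(t)+CE(t)+C\int_0^t\theta\,ds.$$
Gronwall's lemma now gives
$$\|m_t-\tilde m_t\|\le\Delta(t)+C\big(E(t)+R(t)\big).$$
If $\tilde m$ is a solution, then $R=0$. This proves stability and uniqueness. If $\tilde m=m^n$ with the same data, then $\Delta=E=0$. Integrating (14) over the time steps gives $R\le C/n$, which proves the rate. ∎

## 5. Sharpness

We work on $Y$, where $h=T$. In all examples $v_1=v_2=1$, $\mu^1=0$, and $v_0[m]$ does not depend on $x$. We write $\beta$ for the outflow of edge 0.

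### 5.1 Nonexistence in Theorem 1

Let $t_1>t_2>\cdots$ be discontinuities of $p\in BV$ in $(0,T)$. Passing to a subsequence, we may assume one of two cases:

- $p(t_n-)\ne p(t_n)$ for all $n$, and we put $\varsigma=1$;
- $p(t_n+)\ne p(t_n)$ for all $n$, and we put $\varsigma=-1$.

Choose $\eta_n,\kappa_n\in(0,1]$ such that the intervals $[t_n-3\eta_n,t_n+3\eta_n]\subset(0,T)$ are disjoint and
$$|p(t_n-\varsigma d)-p(t_n)|\ge\kappa_n\qquad\text{for }0<d\le\eta_n.\tag{20}$$
Take the data
$$\mu^0=\sum_{n\ge1}2^{-n}\delta_{-t_n},\qquad\mu^2=\delta_T.$$
The atom on edge 2 will serve as a clock. Choose Lipschitz functions as follows.

- $g=\min\{(x-T)_+,T\}$ on edge 2, and $g=0$ elsewhere on $Y$.
- $\psi_n:Y\to[0,1]$ equals $1$ on $[\eta_n,4\eta_n]\subset I_1$ and vanishes outside $(0,5\eta_n)\subset I_1$.
- $\chi_n:\mathbb R\to[0,1]$ is positive exactly on $U_n=(t_n+2\eta_n,t_n+3\eta_n)$.

Define
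$$F_n(m)=\chi_n(\langle m,g\rangle)\,\Big(\kappa_n-\big|2^n\langle m,\psi_n\rangle-p(t_n)\big|\Big)_+.$$
This is a product of two $[0,1]$-valued functions that are Lipschitz in the flat norm. Choose $c_n>0$ so small that
$$\sum_nc_n\le\tfrac12,\qquad\sum_nc_n\operatorname{Lip}F_n\le1,\qquad T\sum_{k>n}c_k\le\eta_n\ \text{ for all }n.$$
Then $v_0[m]=1+\varsigma\sum_nc_nF_n(m)$ takes values in $[\frac12,\frac32]$, and (H1)–(H3) hold.

Suppose that a solution exists. By Lemma 5, each atom follows its trajectory and is split according to $p$ when it reaches the vertex. We have $\langle m_t,g\rangle=t$, so $F_k(m_t)=0$ for $t\notin U_k$. Put
$$d_n=\sum_{k>n}c_k\int_{U_k}F_k(m_t)\,dt\in[0,\eta_n].$$
For $|t-t_n|\le\eta_n$, the total displacement on edge 0 is $t+\varsigma d_n$. So atom $n$ reaches the vertex at time $t_n-\varsigma d_n$.

Let $t\in U_n$. The part of atom $n$ on edge 1 lies in $[\eta_n,4\eta_n]$. The atoms $k>n$ are beyond $5\eta_n$, and the atoms $k<n$ have not arrived. Thus
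$$2^n\langle m_t,\psi_n\rangle=p(t_n-\varsigma d_n).$$
By (20), $F_n(m_t)$ is positive on $U_n$ if $d_n=0$, and vanishes there if $d_n>0$. By the definition of $d_n$, it follows that
$$d_n=0\iff d_k>0\ \text{ for all }k>n.$$
No sequence has this property. If some $d_n=0$, then $d_k>0$ for all $k>n$, which forces $d_{n+1}=0$, a contradiction. If all $d_n>0$, the equivalence gives $d_1=0$, again a contradiction. So no solution exists. ∎

For the two remaining examples, take $\mu^2=0$ and
$$F(m)=\min\Big\{1,\int_{I_1}\min\{x,1\}\,dm\Big\}.$$
This functional is 1-Lipschitz. If $T\le1$ and the total mass is at most 1, every $w$-solution with $w_1=1$ satisfies
$$F(m_t)=\int_{[0,t]}(t-s)p(s)\,d\beta(s).\tag{21}$$

### 5.2 Nonuniqueness in Theorem 2

Suppose that $(O_3)$ fails. It also fails for the smaller modulus $\min\{\omega(r),\sqrt r\}$, so we may assume $\omega(r)\le\sqrt r$. Put
$$r_n=2^{-n},\qquad\omega_n=\omega(r_n),\qquad N_n=\big\lceil6(r_n/\omega_n^4)^{1/3}\big\rceil.$$
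The integral in $(O_3)$ over $[r_{n+1},r_n]$ is at least $\frac12(r_n/\omega_n)^{1/3}$. Hence $r_n/\omega_n\to0$ and
$$\sum_nN_n\omega_n\le6\sum_n(r_n/\omega_n)^{1/3}+\sum_n\omega_n<\infty.$$
Let $t_n=\sum_{k\ge n}N_k\omega_k$. Choose $n_0\ge1$ such that $T:=t_{n_0}\le1$ and $4r_n\le\omega_n$ for all $n\ge n_0$.

**The routing.** For $n\ge n_0$, divide $J_n=[t_{n+1},t_n]$ into $N_n$ cells of length $\omega_n$. On a cell $[q,q+\omega_n]$, define the tent
$$p(t)=\omega_n\Big(1-\frac{|t-q-r_n|}{r_n}\Big)_+,$$
which is supported in $[q,q+2r_n]$. Put $p(0)=0$ and $\lambda=\frac12|p'|\,dt$. Each cell of $J_n$ has $\lambda$-mass $\omega_n$ and $p\lambda$-mass $\omega_n^2/2$. So $\lambda$ has total mass $T$, and $p$ is continuous with variation $2T$.

Let $J$ be an interval of length $r\le1$. The cells contained in $J$ contribute at most $r$ to $\lambda(J)$. At most two other cells contribute. Each of them contributes at most $\omega_n\min\{1,r/r_n\}$ for its own $n$, and this is at most $\omega(r)$ by concavity and monotonicity. Thus
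$$\lambda(J)\le r+2\omega(r)\le C\omega(r).$$
So $\lambda$ is $\omega$-diffuse and $p\in BV\cap C^\omega([0,T])$.

**The displacement.** Put $u(t)=\frac12\int_0^t(t-s)^2p(s)\,d\lambda(s)$. We claim that
$$2r_n\le u\le\omega_n/2\quad\text{on }J_n.\tag{22}$$
The upper bound holds because $p\le\omega_n$ on $[0,t_n]$ and $T\le1$.

For the lower bound, count the cells of $J_{n+1}$ from the right. The tent in the $i$-th cell is at distance at least $i\omega_{n+1}/2$ from $t_{n+1}$. Hence, on $J_n$,
$$u\ge u(t_{n+1})\ge\frac{\omega_{n+1}^4}{16}\sum_{i=1}^{N_{n+1}}i^2\ge\frac{\omega_{n+1}^4N_{n+1}^3}{48}\ge\frac{216}{48}\,r_{n+1}\ge2r_n.$$

**The two solutions.** Let $v_0[m]=1+F(m)$. Let $\mu^0$ be the image of $\lambda$ under $s\mapsto-s-u(s)$. This map does not decrease distances. So $\mu^0$ is absolutely continuous and $\omega$-diffuse, and it has compact support.

First take the $w$-solution with $w\equiv1$. Its outflow is the image of $\lambda$ under $s\mapsto s+u(s)$. By (22), this map sends the support $[q,q+2r_n]$ of each tent into $[q+2r_n,q+\omega_n]$, where $p=0$. By (21), $F(m_t)=0$. So this is a solution.

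Next take $w_0=1+u'(t)$ and $w_1=w_2=1$. The point $-s-u(s)$ now reaches the vertex at time $s$, so the outflow is $\lambda$. By (21), $F(m_t)=u'(t)$. So this is also a solution.

Edge 1 stays empty in the first solution. In the second it carries mass away from the vertex at every $t>0$. ∎

### 5.3 Nonuniqueness in Theorem 3

Suppose that $(O_2)$ fails. Take $p\equiv1$ and $v_0[m]=F(m)$. Then (C) holds with $c=1$. Choose $r_0>0$ with $\omega(r_0)\le1$, and define $\mu^0$ by
$$\mu^0([-r,0])=\omega(\min\{r,r_0\}).$$
This measure has compact support. By concavity it is absolutely continuous and $\omega$-diffuse. Since $F(\mu^0)=0$, the constant curve $m_t=\mu^0$ with zero fluxes is a solution.

Concavity also gives $2\int_0^r\omega\ge r\omega(r)$. Since $(O_2)$ fails, the relation
$$t=\int_0^{u(t)}\Big(2\int_0^r\omega(y)\,dy\Big)^{-1/2}dr$$
defines a function $u$. It satisfies $u(0)=u'(0)=0$, $u''=\omega(u)$, and $u>0$ for $t>0$. Choose $T\le1$ with $u(T)\le r_0$.

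Take the $w$-solution with $w_0=u'(t)$ and $w_1=w_2=1$. Its cumulative outflow from edge 0 is $B(t)=\omega(u(t))$. By (21),
$$F(m_t)=\int_0^t\omega(u(s))\,ds=u'(t).$$
So it is a second solution, and it is not constant. ∎

For $\omega(r)=r\log^3(1/r)$ near $0$, the initial density in this last example belongs to every $L^q$ with $q<\infty$. By Theorem 3 with $\omega(r)=r$, the same equation has a unique solution for every bounded integrable initial density.
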